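\documentclass[aps,prl,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proposal and Analysis of Parallel Frequency-Shifting with a Single Converter for a Frequency-Multiplexed Quantum Repeater}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scheme is proposed in which one pump-switched frequency converter serves many heralded spectral modes in each cycle of a frequency-multiplexed quantum repeater. Existing conversion-based mappers deliver one mode per cycle, or deliver $K$ modes at the cost of $K$ converters or of a $K$-fold increase in pump power and Raman noise. Here, $2\log_2K+2$ switches and $3\log_2K$ delay lines multiply the number of addressable modes by $K$ and deliver up to $K$ of them per cycle, with one crystal, one filter, and one pump tone at a time. The network has no intrinsic loss, its switching speed is independent of the spectral range, and its number of delay lines is optimal to within a factor of three among feed-forward networks with time-bin outputs. For microsecond pulses, it extends a 16-mode, 100~GHz mapper to 512 modes and 32 outputs. With an assumed loss of 3\% per stage and 2~ns switching, the signal-to-noise ratio behind the same filter rises by 14~dB. At a heralding probability of 0.1 per mode, the two-link entanglement rate is then at least nine times the ceiling of any single-output mapper of the same conversion efficiency. All results are analytical.
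\end{abstract}

\maketitle

\section{Introduction}

A quantum internet requires entanglement between nodes that are too far apart for direct transmission through optical fiber. Quantum repeaters divide the distance into elementary links and join them by entanglement swapping \cite{Briegel}. In the frequency-multiplexed architecture of Sinclair et al.\ \cite{Sinclair}, each link makes $N$ attempts at once in different spectral modes. One cycle proceeds as follows.

\begin{itemize}
\item At each end of a link, a source emits entangled pairs in all $N$ modes. One photon of each pair is stored for a fixed time, and the other travels to a remote Bell-state measurement (BSM).
\item The remote station announces the successful modes. Each succeeds independently with probability $p$.
\item The memories release all modes. A feed-forward spectral mode-mapper (FFSMM) shifts a successful one into the passband of a fixed filter.
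\item A local BSM on the filtered photons joins neighboring links.
\end{itemize}

For $n$ links, the mean number of end-to-end pairs per cycle is
\begin{equation}
R=(q\eta^2)^{n-1}W,
\label{eq:rate}
\end{equation}
where $\eta$ is the FFSMM efficiency, $q$ collects the memory and BSM efficiencies of a node, and $W$ is the mean number of complete chains of heralded pairs offered to the local BSMs. A mapper with a single output has
\begin{equation}
W_1=\left[1-(1-p)^N\right]^n\le1.
\label{eq:ceiling}
\end{equation}
Each link produces $Np$ pairs on average, but all except one are discarded. The value of matching many pairs across a node has long been recognized \cite{Collins}. The difficulty is that each pair needs its own frequency shift.

Single-output mapping has been performed with phase modulators \cite{Sinclair,Puigibert} and four-wave mixing \cite{Joshi}. Wang et al.\ \cite{Wang} proposed a $\chi^{(2)}$ converter whose pump is selected from a bank of comb lines. They estimated a capacity of 16 modes over 100~GHz, with 20\% efficiency and a 25~dB signal-to-noise ratio (SNR). Pump switching has since been used to send a fixed input to a selectable output, with a tuning range of 2 to 2.5~THz, or up to about 100 channels \cite{Arizono,Yamada}. Murakami et al.\ \cite{Murakami} placed the converted mode in a cavity and obtained selective extraction with a capacity of about 40 modes. In their analysis, extracting $K$ modes in sequence divides the SNR of the last one by $K$.

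Simultaneous mapping in one crystal is offered by multi-output quantum pulse gates \cite{Folge,Serino} and by the cavity-assisted gate of Chen \cite{Chen}. These devices perform more general transformations than are needed here. Assigning an independently chosen mode to each of $K$ outputs, however, generally takes $K$ simultaneous pump components, each of which adds Raman noise to every output.

\section{Frequency-Shifting Proposal}

Here, the spectral modes are first rearranged so that they take turns in the crystal. Let the memory emit back-to-back time slots of duration $T$, each holding one pulse in every mode $\nu_{\rm sig}+j\Delta$, with $j=0,\dots,N-1$. A time-bin qubit occupies two consecutive slots, which form one cycle. The regime of interest is that of narrow, widely separated modes, such as the MHz-wide modes spaced by 261~MHz stored in \cite{Seri}. There, the memory does not allow the slots to be shortened.

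The converter is any device that can select among $m$ pump lines. Its line spacing is written as $K\Delta$, and the parameters are chosen so that
\begin{equation}
K=2^r,\qquad N=mK,\qquad h\equiv\Delta T\ \text{is an odd integer}.
\label{eq:design}
\end{equation}
For $\Delta T\gg1$, the last condition is a small adjustment of the clock. Each slot is divided into $K$ bins of duration $\tau=T/K$. The $m$ modes that share a value of $j\bmod K$ are called a group. The mapper then operates in three steps.

\begin{itemize}
\item A \textit{sorter}, driven by the clock alone, compresses every pulse from $T$ to $\tau$ and places each group in its own bin.
\item In each bin whose group contains a heralded mode, the \textit{converter} shifts that mode to the filter frequency $\nu_{\rm filter}$. If there are several, both ends of the link choose the same one. In the other bins the pump is off.
\item A \textit{packer} moves the converted photons, in order, to the first bins of the slot. The $y$-th photons from two neighboring links then reach the local BSM together.
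\end{itemize}

The building blocks are known. The sorter is an optical form of the delay-commutator pipeline for the fast Fourier transform \cite{Rabiner}, and it is analyzed below through the product form of the quantum Fourier transform \cite{Griffiths}. Related optical circuits separate subcarriers in classical communication \cite{Hillerkuss} and concentrate phase-coded pulse trains into single bins \cite{Banaszek,Cui}. The packer applies the packing rule of butterfly networks \cite{Leighton} to a binary delay network of the type used in photon multiplexing \cite{Gimeno}.

The new element is the division of work fixed by Eq.~\ref{eq:design}. The transform is far too slow to resolve the full spectrum, so it aliases many modes into each bin. Those modes are spaced by exactly $K\Delta$, which is the spacing that the pump bank and the filter already resolve.

\section{Analytical Results}

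In this section the components are ideal and the pulses are flat. Both assumptions are relaxed in the next section. The following statement is established.

\textit{Under Eq.~\ref{eq:design}, any $M\le K$ modes belonging to different groups can be delivered to the first $M$ bins of their slot, all at $\nu_{\rm filter}$ and all with the same wave packet. The efficiency is that of the converter, at most one pump tone is present at any time, and no idle slots are needed.}

Every element is linear in the quantum field, so it is enough to follow the mode functions.

\subsection{Sorting}

Envelopes are taken relative to $\nu_{\rm sig}$, and the delay lines are locked so that they add no phase at that frequency. Write $t=k\tau+t'$, with $0\le k<K$ and $0\le t'<\tau$. The envelope of mode $j$ then factorizes:
\begin{equation}
\frac{e^{-2\pi ij\Delta t}}{\sqrt T}
=\frac{e^{-2\pi igk/K}}{\sqrt K}\,
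\frac{e^{-2\pi ij\Delta t'}}{\sqrt\tau},
\label{eq:factor}
\end{equation}
where $g=hj\bmod K$. Since $h$ is odd, it is invertible modulo $K$, and $g$ labels the groups one-to-one.

All delays will be multiples of $\tau$, and all settings will be constant within a bin. The network therefore acts only on the first factor of Eq.~\ref{eq:factor}, however large $j\Delta$ may be. In terms of the binary digits $k_b$ of $k$, this factor is the product state
\begin{equation}
|f_g\rangle=\bigotimes_{b=0}^{r-1}
\frac{|0\rangle+e^{-2\pi ig2^b/K}|1\rangle}{\sqrt2}.
\label{eq:product}
\end{equation}

The sorter has two rails (paths or polarizations), labeled $\rho=0,1$, and light enters on rail 0. Its basic element $X_b$ delays rail 1 by $D=2^b$ bins, exchanges the rails whenever digit $b$ of the current bin number is 1, and then delays rail 0 by $D$ bins. For a bin $k$ with $k_b=0$, it acts on $(\rho,\text{bin})$ as
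\begin{equation}
\begin{aligned}
(0,k)&\to(0,k+D),\\
(0,k+D)&\to(1,k+D),\\
(1,k)&\to(0,k+2D),\\
(1,k+D)&\to(1,k+2D).
\end{aligned}
\end{equation}
Once the common latency $D$ is absorbed into the clock, $X_b$ simply exchanges $\rho$ with $k_b$. In particular, it never mixes different slots.

The sorter has stages $s=0,\dots,r-1$. Stage $s$ applies $X_{r-1-s}$, then the phase
\begin{equation}
\phi_s(k)=\pi\sum_{l=0}^{s-1}2^{\,l-s}\,k_{r-2-l}
\label{eq:phase}
\end{equation}
to rail 1, and then a balanced beam splitter that takes $(|0\rangle\pm|1\rangle)/\sqrt2$ to rails 0 and 1, respectively.

Let $g_l$ be the binary digits of $g$, and set $g_{-1}=0$. By induction, stage $s$ leaves the light on rail $g_s$, with $k_{r-2-l}=g_l$ for $-1\le l<s$ and with the lower digits still in the state of Eq.~\ref{eq:product}. To see this, note that the light enters stage $s$ on rail $g_{s-1}$. The exchange writes this value into $k_{r-1-s}$ and leaves the rails in the state
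\begin{equation}
\frac{|0\rangle+e^{-i\pi g/2^{s}}|1\rangle}{\sqrt2}
=\frac{|0\rangle+(-1)^{g_s}e^{-i\phi_s}|1\rangle}{\sqrt2}.
\end{equation}
The phase of Eq.~\ref{eq:phase} cancels $e^{-i\phi_s}$, and the beam splitter sends all the light to rail $g_s$, as claimed.

After the last stage, $\rho=g_{r-1}$ and $k_{r-1}=0$. One further $X_{r-1}$ returns the light to rail 0, in the bin
\begin{equation}
x(g)=2^{r-1}g_{r-1}+\sum_{l=0}^{r-2}2^{\,r-2-l}g_l .
\end{equation}
This is a permutation of the digits of $g$, so each group has its own bin. The sorter contains $r+1$ switches. Its first delay lies on an empty rail and its last is common to all the light, so only $2r$ delay lines are needed.

\subsection{Conversion}

Bin $x(g)$ now holds the $m$ modes of one group, with envelopes $\tau^{-1/2}e^{-2\pi ij\Delta t'}$. To select $j=j_0+\ell K$, with $0\le j_0<K$, by difference-frequency generation, the pump in that bin is set to
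\begin{equation}
\nu_{\rm pump}=\nu_{\rm sig}-\nu_{\rm filter}+\ell K\Delta+j_0\Delta .
\end{equation}
For sum-frequency generation the right-hand side changes sign. The bank supplies $\ell K\Delta$. The offset $j_0\Delta$ depends only on the bin, so a single-sideband modulator placed before the pump amplifier can apply it as a fixed periodic sequence.

The converted envelope is $\sqrt{\eta_{\rm conv}/\tau}$ times a constant phase, for every $j$. Because $\Delta T$ is an integer, this phase is the same in both slots of a cycle, and the time-bin qubit is preserved. The other modes of the group are detuned from the filter by nonzero multiples of $K\Delta$. They are exactly orthogonal to the selected wave packet, since $K\Delta\tau=h$ is an integer.

\subsection{Packing}

The packer has $r+1$ two-by-two switches separated by $r$ sections. In section $b=0,\dots,r-1$, one rail is longer than the other by $2^b$ bins. Let the selected bins be $x_0<\dots<x_{M-1}$, and define $a_y=x_y-y$. These integers lie between 0 and $K-1$ and do not decrease with $y$.

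Photon $y$ takes the short rail of section $b$ if digit $b$ of $a_y$ is 1, and the long rail otherwise. After $b$ sections, apart from a common latency of $2^b-1$ bins, it occupies bin
\begin{equation}
x_y-(a_y\bmod2^b)=y+2^b\lfloor a_y/2^b\rfloor .
\label{eq:pack}
\end{equation}
The right-hand side increases strictly with $y$. It also lies between $y$ and $x_y$, and hence within the slot. No two selected photons ever reach a switch in the same bin, so every required setting can be made. For $b=r$, Eq.~\ref{eq:pack} equals $y$, which completes the proof.

\subsection{Entanglement Rate}

A group contains a success with probability $P=1-(1-p)^m$. The numbers $M_i$ of selected modes in the $n$ links are therefore independent binomial variables with $K$ trials and mean $KP$. The two ends of a link order their photons identically, so $W=\langle\min_iM_i\rangle$.

For $\lambda>0$, Jensen's inequality and $1-e^{-\lambda}\ge\lambda-\lambda^2/2$ give
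\begin{equation}
e^{-\lambda W}\le\sum_i\langle e^{-\lambda M_i}\rangle
\le n\,e^{-KP(\lambda-\lambda^2/2)}.
\end{equation}
Choosing $\lambda^2=2\ln n/(KP)$ yields
\begin{equation}
W\ge KP-\sqrt{2KP\ln n}.
\label{eq:W}
\end{equation}
Since $mp-\binom m2p^2\le P\le mp$, it follows that
\begin{equation}
\frac{W}{Np}\ge1-\frac{(m-1)p}{2}-\sqrt{\frac{2\ln n}{Np}} .
\end{equation}
No mapper can exceed $W=Np$, the mean number of pairs in one link. The proposal approaches this limit when $mp\ll1$ and $Np\gg\ln n$. Moreover, $W\ge W_1$ for every $p$, because $W_1$ is the probability that $\min_iM_i\ge1$.

For two links, $\min(M_1,M_2)=(M_1+M_2-|M_1-M_2|)/2$, and the Cauchy--Schwarz inequality gives the sharper bound
\begin{equation}
W\ge KP-\sqrt{KP(1-P)/2}.
\label{eq:W2}
\end{equation}

\subsection{Necessity of the Delay Lines}

Shaping the pump of a broadband converter cannot replace the sorter. Such a converter multiplies the envelope by some $A(t)$ with $|A|\le1$. Photons converted from mode $j$ on the left of a node and mode $j'$ on the right have the overlap
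\begin{equation}
O_{j-j'}=\frac1T\int_0^TA_L^*(t)A_R(t)\,e^{2\pi i(j-j')\Delta t}\,dt .
\end{equation}
These are Fourier coefficients of a function bounded by 1, so $\sum_d|O_d|^2\le1$. Two identical wave packets, each converted with efficiency $\eta$, have $|O|=\eta$. Matching $K$ pairs with different offsets at the crystal outputs thus requires $K\eta^2\le1$, which cancels the gain in Eq.~\ref{eq:rate}.

The logarithmic size is also necessary. Consider any network of instantaneous, non-amplifying, time-dependent elements and $d$ delay lines, each traversed at most once. Its output is $\sum_DS_D(t)u(t-D)$, where $u$ is the input and the total delay $D$ takes at most $2^d$ values. The adjoint map is also non-amplifying, and applying it to a short pulse shows that $\sum_D|S_D(t)|^2\le1$.

For a flat input, the Cauchy--Schwarz inequality then limits the output intensity to $2^d/T$. Delivering the photon into one bin with probability $\eta$ therefore requires
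\begin{equation}
d\ge\log_2(\eta K).
\end{equation}
The sorter and packer together use $3\log_2K$ delay lines.

\section{Analysis of Practical Implementations}

Three effects reduce the efficiency. The first is insertion loss. Let $\eta_0$ be the geometric-mean transmission of a stage, meaning one switch and the optics that follow it, with the losses of the two rails balanced.

The second is the switching time $t_{\rm sw}$. The switching networks conserve $t'$, so all transients can be confined to $t'<t_{\rm sw}$, while the pump is off. The usable gate is $\tau_g=\tau-t_{\rm sw}$, and the factor $\tau_g/\tau$ is paid only once, whatever the number of stages.

The third is the response of the filter. For a Lorentzian of full width $\Gamma$, the fraction of the pulse that leaves within the gate is
\begin{equation}
f=\frac1{\tau_g}\int_0^{\tau_g}\!\left(1-e^{-\pi\Gamma t}\right)^2dt
\ge1-\frac{3}{2\pi\Gamma\tau_g}.
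\end{equation}
Altogether, $\eta=\eta_{\rm conv}\eta_{\rm net}$, with
\begin{equation}
\eta_{\rm net}=\eta_0^{\,2r+2}\,f\,\tau_g/\tau .
\label{eq:net}
\end{equation}

The Raman noise rate behind the filter is set by the pump power, which is unchanged. It is now collected for a time $\tau_g$ instead of $T$. The signal is attenuated by $\eta_0^{r+1}f\tau_g/\tau$ before the packer, which acts equally on signal and noise. Relative to the same converter and filter used alone on the same pulses,
\begin{equation}
\mathrm{SNR}/\mathrm{SNR}_1\ge K\,\eta_0^{\,r+1}f .
\label{eq:snr}
\end{equation}
This gain arises because the filter is much wider than $1/T$. With filters matched to each pulse, the noise per optical mode would equal that of a single-output converter. In neither case does the noise grow with $K$.

Table~\ref{tab:scaling} compares the alternatives. For a given crystal and resonator, each independent conversion needs the same pump power. The broadband Raman background in an output is proportional to the total power in the crystals that it has crossed.

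\begin{table}[ht]
\caption{Cost of delivering $K$ arbitrary modes from different groups, relative to one single-output converter. The crystal, resonator (if any), and filter width are held fixed, and insertion loss is excluded.}
\label{tab:scaling}
\footnotesize
\begin{tabular}{l|c|c|c|c}
 & & Pump & Noise & Noise\\
Scheme & Crystals & power & per mode & per gate\\ \hline
Parallel converters & $K$ & $K$ & 1 & 1\\
Sequential \cite{Murakami} & $K$ & $K$ & up to $K$ & up to $K$\\
Multi-tone \cite{Folge,Chen} & 1 & $K$ & $K$ & $K$\\
This work & 1 & 1 & 1 & $1/K$
\end{tabular}
\end{table}

The pulses need not be flat. For a common normalized envelope $u(t)$, projection onto $|f_g\rangle$ shows that mode $j$ reaches its bin with the envelope $v(t')e^{-2\pi ij\Delta t'}$, where
\begin{equation}
v(t')=\frac1{\sqrt K}\sum_{k=0}^{K-1}u(k\tau+t').
\end{equation}
Since $v$ does not depend on $j$, the converted photons remain indistinguishable. The sorting efficiency is $F=\int|v|^2dt'\ge|\int u\,dt|^2/T$. The remainder enters other bins, where it can cause crosstalk.

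A known envelope can be flattened beforehand without intrinsic loss. Let it be confined to $[0,T_0)$, with $T_0=(h-1)/\Delta$ and $h-1$ divisible by $2^z$. Two switches, two delays, and a variable coupler can apply any unitary to the amplitudes at $t$ and $t+D$. The unitary is chosen to make them equal and non-negative, and this is done in turn for $D=T_0/2,\dots,T_0/2^z$. Each $D$ is a multiple of $1/\Delta$, so one setting serves all modes.

These steps average the intensity over $2^z$ translations. If $c_l$ are the Fourier coefficients of $T_0|u|^2$, the resulting normalized intensity $I$ has mean 1 and variance $V=\sum_{l\ne0}|c_{2^zl}|^2$. Now $\sqrt I\ge(3I-I^2)/2$, since the difference is $\sqrt I(\sqrt I-1)^2(\sqrt I+2)/2$. The mean of $\sqrt I$ is therefore at least $1-V/2$, and
\begin{equation}
F\ge(1-1/h)(1-V).
\end{equation}
One step gives $V=0$ for a half-sine envelope, and two steps do so for a $\sin^2$ envelope. Each step adds its own insertion loss.

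Phase errors follow from the same induction as the sorter. An error $\delta_s$ before the beam splitter of stage $s$ multiplies the probability of reaching the correct bin by $\cos^2(\delta_s/2)$. If the delays are locked at the center of a 100~GHz band and are accurate to 0.1~ps, then $|\delta_s|<0.032$. Five stages then misroute less than 0.13\% of the light.

\subsection{Discussion}

As an example, consider the pump bank and filter of \cite{Wang}, with $m=16$ lines over 100~GHz and $\Gamma=250$~MHz. Taking $K=32$ and $h=201$ gives
\begin{equation}
\begin{aligned}
N&=512, & \Delta&=195.3~\text{MHz},\\
T&=1.029~\mu\text{s}, & \tau&=32.2~\text{ns}.
\end{aligned}
\end{equation}
The fastest switch in the sorter runs at 15.5~MHz, although the light spans 100~GHz. Flat pulses, $t_{\rm sw}=2$~ns, and $\eta_0=0.97$ are assumed. Equations~\ref{eq:net} and \ref{eq:snr} then give $\eta_{\rm net}=0.61$ and an SNR gain of 14~dB.

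The filter suppresses the nearest mode of a group by about 34~dB. Its ring-down into the next gate is at most $e^{-2\pi\Gamma t_{\rm sw}}/(2\pi\Gamma\tau_g)$, or $-30$~dB. Provided that the switches leak comparably little, the extinction ratio remains near the 18~dB set by the pump bank.

Part of the SNR gain can be spent on efficiency. For a mode detuned by $\delta\nu$ from the band center, the standard coupled-wave solution is
\begin{equation}
\eta_{\rm conv}=\frac{\theta^2}{\theta^2+\xi^2}\sin^2\!\sqrt{\theta^2+\xi^2},
\end{equation}
with $\theta=L\sqrt{\sigma P_{\rm WG}}$ and $\xi=\pi wL\,\delta\nu$. Here $L$ is the crystal length, $P_{\rm WG}$ the pump power in the waveguide, and $\sigma=0.48$~W$^{-1}$cm$^{-2}$ \cite{Wang}. The walk-off between 771 and 1553~nm in LiNbO$_3$ is $w\approx0.3$~ps/mm \cite{Jundt}.

The operating point of \cite{Wang}, $L=5$~cm and $P_{\rm WG}=18$~mW, gives 20\% at the band center. Walk-off, which was not included there, lowers this to about 2\% at $\pm50$~GHz. A 2~cm crystal with $P_{\rm WG}=1.29$~W gives 100\% and 69\%, respectively. With the Raman rate proportional to $P_{\rm WG}L$, this costs 7.6~dB of SNR at the center, well within the 14~dB gained. Table~\ref{tab:merit} lists both options. The second improves the mode count, number of outputs, efficiency, and SNR together.

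\begin{table}[ht]
\caption{Expected figures of merit. Efficiencies exclude waveguide coupling and the peak loss of the filter. The SNR is given at the band center and at equal $T$, relative to the operating point for which \cite{Wang} estimates 25~dB.}
\label{tab:merit}
\footnotesize
\begin{tabular}{l|c|c|c}
 & & \multicolumn{2}{c}{This work}\\
Figure of Merit & Ref.~\cite{Wang} & $L=5$ cm & $L=2$ cm\\ \hline
Number of Modes & 16 & 512 & 512\\
Outputs per Cycle & 1 & 32 & 32\\
Relative SNR & 0 dB & $+14$ dB & $+6.4$ dB\\
Efficiency, Center & 20\% & 12\% & 61\%\\
Efficiency, $\pm50$ GHz & 2\% & 1\% & 42\%\\
Pump in Waveguide & 18 mW & 18 mW & 1.29 W\\
Switching Time & $<300$ ns & 2 ns & 2 ns
\end{tabular}
\end{table}

For the rate comparison, all schemes are given the same converter, with uniform efficiency over the band. For two links, Eq.~\ref{eq:W2} gives $W\ge7.0$ at $p=0.02$ and $W\ge24.5$ at $p=0.1$. After the added loss $\eta_{\rm net}^2=0.37$, the rates are at least 34 and 13 times those of the 16-mode mapper. They are also at least 2.6 and 9.1 times the ceiling $W_1=1$, which no single-output mapper can exceed with any number of modes. When $P$ is close to 1, the packer can be omitted. Then $W=KP^n$ with half as many stages, and the factor 9.1 becomes 11.

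The main limitation is that the added loss is paid at every node. With the above values and $p=0.1$, Eq.~\ref{eq:W} guarantees a factor of 2.5 over the single-output ceiling for three links, but the advantage is gone by five. At fixed $m$, $p$, $\eta_0$, and $f\tau_g/\tau$, the gain scales as $K^{1-4(n-1)\log_2(1/\eta_0)}$. It grows with $K$ if $\eta_0>0.841$ for two links, and if $\eta_0>0.976$ for eight.

The assumed $\eta_0$ and $t_{\rm sw}$ are design targets. A loss of 1.2\% per pass has been measured in a switched 10~ns free-space loop \cite{Kaneda}, but the example requires higher switching rates and phase-stable delays of up to 0.5~$\mu$s. The local detectors must also recover within $\tau$ or be multiplexed.

\section{Conclusion}

The rate of a frequency-multiplexed repeater stops growing with the number of modes if its mappers deliver only one of them per cycle. It has been shown that this ceiling can be removed without additional crystals, simultaneous pump tones, or added Raman noise. When the product of mode spacing and slot duration is odd, a slow network of logarithmic size turns an $m$-mode, single-output converter into an $mK$-mode mapper with $K$ outputs. The construction applies to any pump-switched converter whose switching and response times are short compared with a bin, so it benefits directly from better converters. Building the low-loss switching network is the remaining step toward an experimental test.

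\begin{thebibliography}{99}
\bibitem{Briegel} H.-J. Briegel, W. D\"ur, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
\bibitem{Sinclair} N. Sinclair et al., Phys. Rev. Lett. \textbf{113}, 053603 (2014).
\bibitem{Collins} O. A. Collins, S. D. Jenkins, A. Kuzmich, and T. A. B. Kennedy, Phys. Rev. Lett. \textbf{98}, 060502 (2007).
\bibitem{Puigibert} M. Grimau Puigibert et al., Phys. Rev. Lett. \textbf{119}, 083601 (2017).
\bibitem{Joshi} C. Joshi, A. Farsi, S. Clemmen, S. Ramelow, and A. L. Gaeta, Nat. Commun. \textbf{9}, 847 (2018).
\bibitem{Wang} P.-C. Wang, O. Pietx-Casas, M. Falamarzi Askarani, and G. Castro do Amaral, J. Opt. Soc. Am. B \textbf{38}, 1140 (2021); arXiv:2010.06214.
\bibitem{Arizono} T. Arizono et al., arXiv:2409.08025.
\bibitem{Yamada} M. Yamada et al., arXiv:2604.20620.
\bibitem{Murakami} S. Murakami, S. Hiraoka, T. Kobayashi, T. Yamamoto, and R. Ikuta, Opt. Express \textbf{34}, 8724 (2026); arXiv:2511.16085.
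\bibitem{Folge} P. Folge, M. Stefszky, B. Brecht, and C. Silberhorn, arXiv:2402.06786.
\bibitem{Serino} L. Serino, C. Eigner, B. Brecht, and C. Silberhorn, arXiv:2410.03606.
\bibitem{Chen} X. Chen, arXiv:2512.06191.
\bibitem{Seri} A. Seri et al., Phys. Rev. Lett. \textbf{123}, 080502 (2019).
\bibitem{Rabiner} L. R. Rabiner and B. Gold, \textit{Theory and Application of Digital Signal Processing} (Prentice-Hall, 1975).
\bibitem{Griffiths} R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. \textbf{76}, 3228 (1996).
\bibitem{Hillerkuss} D. Hillerkuss et al., Opt. Express \textbf{18}, 9324 (2010).
\bibitem{Banaszek} K. Banaszek and M. Jachura, ``Structured optical receivers for efficient deep-space communication,'' in \textit{Proc. IEEE ICSOS} (2017).
\bibitem{Cui} C. Cui, J. Postlewaite, B. N. Saif, L. Fan, and S. Guha, ``Superadditive communication with the Green Machine as a practical demonstration of nonlocality without entanglement,'' Nat. Commun. \textbf{16} (2025).
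\bibitem{Leighton} F. T. Leighton, \textit{Introduction to Parallel Algorithms and Architectures} (Morgan Kaufmann, 1992).
\bibitem{Gimeno} M. Gimeno-Segovia et al., New J. Phys. \textbf{19}, 063013 (2017).
\bibitem{Jundt} D. H. Jundt, Opt. Lett. \textbf{22}, 1553 (1997).
\bibitem{Kaneda} F. Kaneda and P. G. Kwiat, Sci. Adv. \textbf{5}, eaaw8586 (2019); arXiv:1803.04803.
\end{thebibliography}

\end{document}
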